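\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{A short proof of the stable Bernstein theorem in $\R^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mazet's theorem that a complete, two-sided, stable
minimal hypersurface of $\R^6$ is flat. It combines integral identities of Hong,
Li and Wang with a Hardy inequality and an elementary construction of cut-off
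functions. It needs no $\mu$-bubble, volume comparison, isoperimetric
inequality, blow-up argument or computer verification.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n\looparrowright\R^{n+1}$ be a two-sided immersed hypersurface with
second fundamental form $A$. It is minimal when $\tr A=0$. It is moreover stable
when the second variation of its volume is non-negative, that is, when
\begin{equation}\label{eq:stab}
\int_M|A|^2\phi^2\le\int_M|\nabla\phi|^2
\end{equation}
for every compactly supported Lipschitz function $\phi$. The stable Bernstein
problem is to decide whether hyperplanes are the only complete examples. For
$n=5$ it was solved by Mazet \cite{Maz}, and our purpose is to give a simpler
proof of his result.

\begin{Thm}\label{th:main}
Every complete, connected, two-sided, stable minimal immersion
$M^5\looparrowright\R^6$ is a hyperplane.
\end{Thm}

The case $n=2$ is due to do Carmo and Peng \cite{DoPe}, Fischer-Colbrie and
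Schoen \cite{FCSc} and Pogorelov \cite{Pog}. Schoen, Simon and Yau \cite{SSY}
treated $n\le5$ assuming Euclidean volume growth. This assumption was removed for
$n=3$ by Chodosh and Li \cite{ChLi} (other proofs are in
\cite{CCMMR,CMR,ChLi2,HoWa,Lyn}), and for $n=4$ by Chodosh, Li, Minter and
Stryker \cite{CLMS}.

We know of two proofs of Theorem~\ref{th:main}. The one in \cite{Maz} follows
\cite{ChLi2,CLMS}. It constructs $\mu$-bubbles in a conformal metric and obtains
Euclidean volume growth from the spectral volume comparison of \cite{AnXu}, the
one-end theorem of \cite{CSZ} and the isoperimetric inequality \cite{Bre,MiSi}.
The other consists in applying to $M\times\R$ the recent solution of the case
$n=6$ by Hong, Li and Wang \cite{HLW}. They reduce to bounded curvature and
improve the integrability of the gradient of the Green function in three steps,
up to the critical Euclidean exponent. The last two steps rest on algebraic
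inequalities verified by computer. They conclude by a rigidity argument at the
critical exponent, which uses Brendle's sharp isoperimetric inequality.

Our proof belongs to the second family. We use a smooth positive superharmonic
function $u$ which is harmonic outside a compact set. The computation of Schoen,
Simon and Yau and a Hardy inequality give
\begin{equation}\label{eq:first}
\int_Mu^{3/8}|A|^4\eta^4\le C_0\int_Mu^{3/8}|\nabla\eta|^4
\end{equation}
for every cut-off function $\eta$. So it is enough to find cut-off functions for
which $\int_Mu^\gamma|\nabla\eta|^4$ is small when $\gamma=\frac38$. This is easy
when $\gamma=1$, because the integral of $u$ over a ball of radius $R$ is at most
$R^2$. We then go from $1$ down to $\frac38$ in finitely many steps by means of a
second inequality, valid where $u$ is harmonic:
\begin{equation}\label{eq:second}
\int_Mu^\gamma|\nabla\log u|^4\eta^4\le C_0\int_Mu^\gamma|\nabla\eta|^4,
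\qquad\tfrac38\le\gamma\le1.
\end{equation}

Several of these ideas come from earlier work. The Green function was brought to
this problem in \cite{ChLi}, and curvature inequalities weighted by it were
developed by Cabr\'e, Catino, Mari, Mastrolia and Roncoroni \cite{CCMMR}. The
closest work is the first step of \cite{HLW}. The weighted Schoen--Simon--Yau
estimate \eqref{eq:DN}, the shifted Hessian $B$ (a variant of the tensor of
Colding \cite{Col}) and the identities in Proposition~\ref{prop:identity} are
five-dimensional versions of those in \cite[Section~3]{HLW}. Moving the exponent
by small steps is the idea of \cite[Section~2.2]{HLW}.

The simplification comes from three points.
\begin{itemize}
\item Inequality \eqref{eq:first} lets us stop at $\frac38$, short of the
critical exponent, which is $\frac13$ here. The second and third steps of
\cite{HLW} and its rigidity argument are therefore not needed.
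\item Stability is tested only with $|A|u^{\gamma/2}\eta^2$. No test function
involves $|\nabla u|$, and the algebra reduces to evaluating one concave function
at two points.
\item We prove \eqref{eq:second} for arbitrary cut-off functions, not only for
functions of $u$, and we start from an integral bound on $u$. So we do not need
$u$ to tend to $0$ or $\nabla\log u$ to be bounded. This removes the reduction to
bounded curvature, the Cheng--Yau estimate, the Sobolev inequality and the heat
kernel bounds.
\end{itemize}
The proof uses only the classical pointwise formulas of
Section~\ref{sec:prelim} and the Dirichlet problem for the Laplacian on compact
domains.

\subsection*{Organization}
Section~\ref{sec:prelim} lists the pointwise formulas. Inequalities
\eqref{eq:first} and \eqref{eq:second} are proved in Section~\ref{sec:estimates},
and the cut-off functions are built in Section~\ref{sec:cutoff}.
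Theorem~\ref{th:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Let $F:M^5\looparrowright\R^6$ be a two-sided minimal immersion with induced
metric $g$. We identify symmetric $2$-tensors with endomorphisms. We use the
following facts.
\begin{itemize}
\item The coordinates of $F$ are harmonic, so $\Delta|F|^2=10$.
\item The Gauss and Codazzi equations give
\begin{equation}\label{eq:gauss}
\ric=-A^2,\qquad\Div(A^2)=\tfrac12\nabla|A|^2.
\end{equation}
\item For a smooth function $f$, the Bochner formula reads
\[
\Div\big(\nabla^2f(\nabla f)\big)=|\nabla^2f|^2+\la\nabla\Delta f,\nabla f\ra
+\ric(\nabla f,\nabla f).
\]
\item The function $|A|$ is locally Lipschitz. Simons' identity
$\frac12\Delta|A|^2=|\nabla A|^2-|A|^4$ \cite{Sim} and the refined Kato
inequality $|\nabla A|^2\ge(1+\frac2n)|\nabla|A||^2$ \cite{SSY} give, almost
everywhere,
\begin{equation}\label{eq:simons}
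\tfrac12\Delta|A|^2\ge\tfrac75|\nabla|A||^2-|A|^4.
\end{equation}
\end{itemize}

Finally, since $\tr A=0$, the Cauchy--Schwarz inequality shows that each
eigenvalue $\lambda$ of $A$ satisfies $\lambda^2\le4(|A|^2-\lambda^2)$. Hence
$\tr A^4\le\frac45|A|^4$, and the traceless part of $A^2$ satisfies
\begin{equation}\label{eq:traceless}
\big|A^2-\tfrac15|A|^2g\big|^2=\tr A^4-\tfrac15|A|^4\le\tfrac35|A|^4.
\end{equation}

\section{Two weighted integral estimates}\label{sec:estimates}

This section contains the only use of stability. Completeness plays no role in it.

\begin{Thm}\label{th:estimates}
There is a numerical constant $C_0$ with the following property. Let
$M^5\looparrowright\R^6$ be a two-sided stable minimal hypersurface, let $u>0$ be
a smooth function on $M$ with $\Delta u\le0$, and let $\eta\ge0$ be a compactly
supported Lipschitz function. Then \eqref{eq:first} holds. If $\Delta u=0$ near
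$\supp\eta$, then \eqref{eq:second} also holds, for every
$\gamma\in[\frac38,1]$.
\end{Thm}

\subsection{Notation and error terms}

Fix $\gamma\in[\frac38,1]$ and set
\[
v=\nabla\log u,\qquad S=\nabla^2\log u,\qquad
d\mu=u^\gamma\eta^4\,d\mathrm{vol}_g.
\]
Notice that $\Div v=\tr S=u^{-1}\Delta u-|v|^2$. We will compare the integrals
\begin{align*}
D&=\int|A|^4d\mu,&N&=\int|A|^2|v|^2d\mu,&P&=\int|v|^4d\mu,\\
U&=\int|\nabla|A||^2d\mu,&Y&=\int|Av|^2d\mu,&Z&=\int\la\nabla|A|^2,v\ra\,d\mu.
\end{align*}

To control the terms containing $\nabla\eta$, we put
\[
Q=\begin{cases}
|A|^4+|A|^2|v|^2+|\nabla|A||^2&\text{when proving \eqref{eq:first},}\\
|A|^4+|A|^2|v|^2+|\nabla|A||^2+|v|^4+|S|^2&\text{when proving \eqref{eq:second},}
\end{cases}
\]
and
\[
I=\int Q\,d\mu,\qquad J=\int_Mu^\gamma|\nabla\eta|^4,\qquad
E=I^{3/4}J^{1/4}+I^{1/2}J^{1/2}.
\]
All these quantities are finite. We write $O(E)$ for a term whose absolute value
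is at most a numerical constant times $E$; in particular the constant does not
depend on $\gamma$. By Young's inequality, $I=O(E)$ implies $I\le C_0J$. So in
both cases \emph{it suffices to prove that $I=O(E)$}.

H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_Mu^\gamma\big(Q^{3/4}\eta^3|\nabla\eta|+Q^{1/2}\eta^2|\nabla\eta|^2\big)\le E.
\end{equation}
Hence, if $V$ is a smooth vector field with $|V|\le Q^{3/4}$ almost everywhere,
integrating $\Div(u^\gamma\eta^4V)$ yields
\begin{equation}\label{eq:ibp}
\int\big(\Div V+\gamma\la V,v\ra\big)d\mu
=-4\int_Mu^\gamma\eta^3\la V,\nabla\eta\ra=O(E).
\end{equation}

\subsection{The curvature terms}

\begin{Prop}\label{prop:ssy}
For either choice of $Q$, we have
\begin{align}
U&\le\tfrac58\gamma^2N+O(E),\label{eq:U}\\
D&\le\tfrac78\gamma^2N+\tfrac\gamma2Z+O(E),\label{eq:D}\\
Z&=(1-\gamma)N-\int|A|^2\,\frac{\Delta u}u\,d\mu+O(E).\label{eq:Z}
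\end{align}
\end{Prop}

\begin{proof}
We apply \eqref{eq:stab} to $\phi=|A|u^{\gamma/2}\eta^2$, whose gradient is
\[
\nabla\phi=u^{\gamma/2}\eta^2\big(\nabla|A|+\tfrac\gamma2|A|v\big)
+2u^{\gamma/2}|A|\eta\nabla\eta.
\]
We have $|A|\le Q^{1/4}$, and both $|\nabla|A||$ and $|A||v|$ are at most
$Q^{1/2}$. So \eqref{eq:holder} gives
\[
D\le U+\tfrac\gamma2Z+\tfrac{\gamma^2}4N+O(E).
\]
On the other hand, \eqref{eq:simons} and \eqref{eq:ibp} with
$V=\frac12\nabla|A|^2$ give
\[
\tfrac75U+\tfrac\gamma2Z\le D+O(E).
\]
The sum of these two inequalities is
$\frac25U\le\frac{\gamma^2}4N+O(E)$, which is \eqref{eq:U}. Inserting it in the
first one gives \eqref{eq:D}. Finally, \eqref{eq:Z} is \eqref{eq:ibp} with
$V=|A|^2v$.
\end{proof}

\subsection{An identity for harmonic functions}

In this subsection $\Delta u=0$ near $\supp\eta$, and we use the second choice of
$Q$. Set
\[
m=\frac{1-\gamma}2,\qquad\alpha=\frac{1+m}4,\qquad
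\kappa=\alpha-m=\frac{3\gamma-1}8>0,
\]
and
\[
B=S+\alpha|v|^2g-(\alpha+m)\,v\otimes v.
\]
Near $\supp\eta$ we have $\tr S=-|v|^2$, so $B$ is traceless there.

\begin{Prop}\label{prop:identity}
We have
\begin{equation}\label{eq:identity}
\int\big((1+\kappa)|B|^2+\la A^2,B\ra\big)d\mu+\kappa(1+\kappa)(1+m)P
=\kappa N+O(E).
\end{equation}
\end{Prop}

\begin{proof}
By \eqref{eq:gauss} and the Bochner formula,
\begin{align*}
\Div(|v|^2v)&=2S(v,v)-|v|^4,\\
\Div(Sv)&=|S|^2-2S(v,v)-|Av|^2,\\
\Div(A^2v)&=\la A^2,S\ra+\tfrac12\la\nabla|A|^2,v\ra.
\end{align*}
We apply \eqref{eq:ibp} to these three vector fields in turn. Using
$2-\gamma=1+2m$, and $Z=2mN+O(E)$ from \eqref{eq:Z}, we obtain
\begin{align}
\int S(v,v)\,d\mu&=mP+O(E),\notag\\
\int|S|^2d\mu&=Y+m(1+2m)P+O(E),\label{eq:S}\\
\int\la A^2,S\ra\,d\mu&=-\gamma Y-mN+O(E).\notag
\end{align}
Since $B$ is traceless, $|B|^2=\la B,S-(\alpha+m)v\otimes v\ra$. Thus
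\begin{align*}
|B|^2&=|S|^2-2(\alpha+m)S(v,v)+\big(m(\alpha+m)-\alpha\big)|v|^4,\\
\la A^2,B\ra&=\la A^2,S\ra+\alpha|A|^2|v|^2-(\alpha+m)|Av|^2.
\end{align*}
We integrate these two equalities. As
$m(1+2m)-m(\alpha+m)-\alpha=-\kappa(1+m)$ and $\gamma+\alpha+m=1+\kappa$, the
result is
\begin{align*}
\int|B|^2d\mu&=Y-\kappa(1+m)P+O(E),\\
\int\la A^2,B\ra\,d\mu&=\kappa N-(1+\kappa)Y+O(E).
\end{align*}
Eliminating $Y$ gives \eqref{eq:identity}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:estimates}}

\begin{proof}[Proof of \eqref{eq:first}]
Take $\gamma=\frac38$. By \eqref{eq:Z}, $\Delta u\le0$ and the Cauchy--Schwarz
inequality,
\[
\tfrac58N+O(E)\le Z\le2\sqrt{UN}\le\tfrac{16}5U+\tfrac5{16}N.
\]
This gives the Hardy inequality $\frac{50}{512}N\le U+O(E)$, while \eqref{eq:U}
reads $U\le\frac{45}{512}N+O(E)$. So $N$ and $U$ are $O(E)$. Since $Z\le U+N$,
\eqref{eq:D} shows that $D=O(E)$ too. Hence $I=D+N+U=O(E)$.
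\end{proof}

\begin{proof}[Proof of \eqref{eq:second}]
Let $L=\gamma-\frac18\in[\frac14,\frac78]$. We have
\[
\tfrac78\gamma^2+\tfrac12\gamma(1-\gamma)=L-\tfrac18(3\gamma-1)(1-\gamma)\le L.
\]
Since $\Delta u=0$ on $\supp\eta$, \eqref{eq:D} and \eqref{eq:Z} then give
\begin{equation}\label{eq:DN}
D\le LN+O(E).
\end{equation}
Together with $2LN\le D+L^2P$, this implies
\begin{equation}\label{eq:NP}
N\le LP+O(E)\qquad\text{and}\qquad D\le L^2P+O(E).
\end{equation}

We now bound the left-hand side of \eqref{eq:identity} from below. As $B$ is
traceless, \eqref{eq:traceless} gives
\[
(1+\kappa)|B|^2+\la A^2,B\ra\ge(1+\kappa)|B|^2-\sqrt{\tfrac35}\,|A|^2|B|
\ge-\frac3{20(1+\kappa)}|A|^4.
\]
Moreover $(1+\kappa)(1+m)=\frac54+\frac1{16}(1-\gamma)(1+3\gamma)\ge\frac54$.
So \eqref{eq:identity} and \eqref{eq:NP} yield
\[
c(\gamma)P\le O(E),\qquad\text{where}\quad
c(\gamma)=\kappa\Big(\frac54-L\Big)-\frac{3L^2}{20(1+\kappa)}.
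\]
The function $c$ is concave on $[\frac38,1]$. Indeed, $\kappa$ and $L$ are
increasing affine functions of $\gamma$, so the first term is a concave quadratic;
and the square of an affine function divided by a positive affine function is
convex. At the endpoints, $(\kappa,L)$ equals $(\frac1{64},\frac14)$ and
$(\frac14,\frac78)$, so
\[
c(\tfrac38)=\frac1{64}-\frac3{325}>0\qquad\text{and}\qquad
c(1)=\frac3{32}-\frac{147}{1600}=\frac3{1600}>0.
\]
Thus $c$ has a positive lower bound on $[\frac38,1]$, and $P=O(E)$. By
\eqref{eq:NP} and \eqref{eq:U}, the integrals $N$, $D$ and $U$ are $O(E)$. So is
$\int|S|^2d\mu$, by \eqref{eq:S} and $Y\le N$. Hence $I=O(E)$.
\end{proof}

\section{The cut-off construction}\label{sec:cutoff}

From now on, $F:M^5\looparrowright\R^6$ is as in Theorem~\ref{th:main}. We fix
$p_0\in M$, translate so that $F(p_0)=0$, and write $\boB_R$ for the geodesic
ball of radius $R$ about $p_0$. Then $|F|\le R$ on $\boB_R$.

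Given a positive function $u$ on $M$, we call an exponent $\gamma$
\emph{admissible} if there are compactly supported Lipschitz functions
$\eta_j:M\to[0,1]$ such that
\begin{equation}\label{eq:admissible}
\eta_j=1\text{ on }\boB_j\qquad\text{and}\qquad
\lim_{j\to\infty}\int_Mu^\gamma|\nabla\eta_j|^4=0.
\end{equation}

\begin{Thm}\label{th:cutoff}
There is a smooth function $u>0$ on $M$, with $\Delta u\le0$, for which the
exponent $\frac38$ is admissible.
\end{Thm}

\subsection{Construction of the weight}

Fix a smooth compactly supported function $\psi\ge0$ with $\int_M\psi=1$.

\begin{Prop}\label{prop:weight}
There is a smooth function $u>0$ on $M$ such that $-\Delta u=\psi$ and
$\int_{\boB_R}u\le R^2$ for every $R>0$.
\end{Prop}

\begin{proof}
Let $s=1+|F|^2/R^2$ and $w_R=s^{-3/2}\le1$. From $\Delta s=10R^{-2}$ and
$|\nabla s|^2\le4(s-1)R^{-2}$, we get
\[
-\Delta w_R\ge15R^{-2}s^{-7/2}.
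\]
So $-\Delta w_R$ is positive on $M$, and it is at least $R^{-2}$ on $\boB_R$,
where $s\le2$.

Since $\Delta|F|^2>0$, the manifold $M$ is not compact. Let $(\Omega_i)$ be an
increasing exhaustion of $M$ by smooth, connected, relatively compact domains
containing $\supp\psi$. Let $u_i$ solve $-\Delta u_i=\psi$ in $\Omega_i$ with
$u_i=0$ on $\partial\Omega_i$. Choose a constant $\Lambda$ such that
$\psi\le-\Lambda\Delta w_1$. By the maximum principle,
$0<u_i\le u_{i+1}\le\Lambda w_1$ in $\Omega_i$. Hence $u_i$ increases to a smooth
positive solution $u$ of $-\Delta u=\psi$.

The outward normal derivative $\partial_\nu u_i$ is non-positive on
$\partial\Omega_i$. So, once $\boB_R\subset\Omega_i$, Green's formula gives
\[
R^{-2}\int_{\boB_R}u_i\le-\int_{\Omega_i}u_i\Delta w_R
=\int_{\Omega_i}w_R\psi+\int_{\partial\Omega_i}w_R\,\partial_\nu u_i\le1.
\]
We conclude by letting $i\to\infty$.
\end{proof}

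\subsection{Lowering the exponent}

We keep this function $u$ and write $v=\nabla\log u$ as before. Let
$\delta=\frac5{32k}$, where the integer $k\ge1$ is so large that
$27C_0\delta^4\le\frac12$.

\begin{Prop}\label{prop:step}
If $\gamma\in[\frac38,1]$ is admissible, then so is $\gamma-4\delta$.
\end{Prop}

\begin{proof}
Let $(\eta_j)$ satisfy \eqref{eq:admissible}. Let $\chi:M\to[0,1]$ be smooth,
equal to $0$ near $\supp\psi$ and to $1$ outside a compact set. For $\eps>0$, we
may apply \eqref{eq:second} to $\eta=\chi\eta_j(u+\eps)^{-\delta}$. This function
satisfies
\[
|\nabla\eta|^4\le27\big(\delta^4|v|^4\eta^4+u^{-4\delta}|\nabla\chi|^4
+\eps^{-4\delta}|\nabla\eta_j|^4\big).
\]
By the choice of $\delta$, the first term is absorbed by the left-hand side of
\eqref{eq:second}, and
\[
\int_Mu^\gamma|v|^4\eta^4\le54C_0\Big(\int_Mu^{\gamma-4\delta}|\nabla\chi|^4
+\eps^{-4\delta}\int_Mu^\gamma|\nabla\eta_j|^4\Big).
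\]
We let $j\to\infty$ and then $\eps\to0$. Since $\chi=1$ outside a compact set,
Fatou's lemma gives
\begin{equation}\label{eq:finite}
\int_Mu^{\gamma-4\delta}|v|^4<\infty.
\end{equation}

Now let $\theta=\min(1,u/\eps)$. We have $\theta\le(u/\eps)^\delta$ because
$\delta\le1$. Moreover $|\nabla\theta|\le|v|$ on $\{u<\eps\}$, and
$\nabla\theta=0$ almost everywhere outside this set. Therefore
\[
\int_Mu^{\gamma-4\delta}|\nabla(\theta\eta_j)|^4
\le8\int_{\{u<\eps\}}u^{\gamma-4\delta}|v|^4
+8\eps^{-4\delta}\int_Mu^\gamma|\nabla\eta_j|^4.
\]
Let $i\ge1$. By \eqref{eq:finite} and dominated convergence, we can choose
$0<\eps<\inf_{\boB_i}u$ so that the first term on the right is less than $1/i$.
We then choose $j\ge i$ so that the second is less than $1/i$. The function
$\theta\eta_j$ equals $1$ on $\boB_i$, so $\gamma-4\delta$ is admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cutoff}}

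Let $\eta_j=\min\big(1,(2-d(p_0,\cdot)/j)_+\big)$. It has compact support because
$M$ is complete. By Proposition~\ref{prop:weight},
\[
\int_Mu|\nabla\eta_j|^4\le j^{-4}\int_{\boB_{2j}}u\le4j^{-2}.
\]
So the exponent $1$ is admissible. After $k$ applications of
Proposition~\ref{prop:step}, so is $1-4k\delta=\frac38$. \qed

\section{Stable Bernstein problem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $u$ be given by Theorem~\ref{th:cutoff}, and let $(\eta_j)$ satisfy
\eqref{eq:admissible} with $\gamma=\frac38$. By \eqref{eq:first},
\[
\int_{\boB_j}u^{3/8}|A|^4\le C_0\int_Mu^{3/8}|\nabla\eta_j|^4\longrightarrow0.
\]
Since $u>0$, we get $A\equiv0$. So $F$ is a local isometry from $M$ into a
hyperplane. As $M$ is complete and connected, $F$ is a covering of this
hyperplane, and hence an isometry onto it.
\end{proof}

\begin{rmk}
The value $\frac38$ is chosen as follows. In dimension $n$, the proof of
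\eqref{eq:first} with the weight $u^\gamma$, $0<\gamma<1$, requires
$\frac n8\gamma^2<\frac14(1-\gamma)^2$, that is, $\gamma<(1+\sqrt{n/2})^{-1}$. On
a hyperplane, $u$ decays like $|x|^{2-n}$, and the admissible exponents are the
$\gamma\ge\frac{n-4}{n-2}$. For $n=5$ this leaves the interval
$\frac13\le\gamma<0.387\ldots$, which contains $\frac38$. For $n=6$ the two
conditions are incompatible, so the argument does not recover the theorem of
\cite{HLW}.
\end{rmk}

\end{document}
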